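\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Zero loci of solutions that are not normal]{Symmetries in Cartan geometry: the zero loci of solutions that are not normal}
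\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero locus of a normal solution of a first BGG equation is locally diffeomorphic to a zero locus in the homogeneous model. We prove that the same holds for every symmetry of every smooth Cartan geometry. The common zero and fixed point set of finitely many infinitesimal automorphisms and automorphisms is taken by a local diffeomorphism to the corresponding set in the model. The diffeomorphism respects isotropy types, and each stratum carries a canonical Cartan geometry. Nothing is assumed about the structure group, the curvature, normality or rank. This extends the theorem of Kobayashi on Killing fields, and the local structure theorem of Derdzinski on conformal fields, to all Cartan geometries. For arbitrary solutions of first BGG equations we obtain the same conclusion for the loci of sufficiently high vanishing order, with an explicit threshold. Below that threshold it can fail completely: a Killing tensor on a vacuum spacetime can vanish exactly on the product of a Cantor set and a line.
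\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A solution of a natural overdetermined system singles out subsets of the underlying manifold, and the most basic of these is its zero locus. One wants to know which singularities this locus can have, what geometry its smooth pieces inherit, and how the pieces fit together. For the equations of infinitesimal symmetry these questions are classical. Kobayashi \cite{Ko} showed that a Killing field vanishes along totally geodesic submanifolds. Conformal fields in Riemannian signature were treated in \cite{Bl,BMO,Fr}. Derdzinski \cite{D1,D2} then settled the conformal problem in all signatures, where quadratic cones appear. For parabolic geometries, \v Cap and Melnick \cite{CM} use distinguished curves through a higher order zero to locate further zeros. To our knowledge no description of the whole zero locus has been available for a general Cartan geometry, or even for a general parabolic one.

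A uniform theory does exist for \emph{normal} solutions, namely those whose prolongation is parallel for the tractor connection. \v Cap, Gover and Hammerl \cite{CGH1,CGH2} proved that such a solution decomposes the manifold into \emph{curved orbits}. Locally these look like the orbits of a subgroup on the homogeneous model, and each carries a Cartan geometry. Normality is a strong restriction. An infinitesimal symmetry, for instance, is normal only if it inserts trivially into the curvature. Flood and Gover \cite{FG} asked whether results of this kind persist for more general solutions. As a test case they treated the projective metrizability equation, assuming that the prolonged solution has constant rank $n+1$ or $n$ on an $n$-manifold.

Here we take up their question for zero loci. For symmetries the answer is positive without exception, while for general first BGG equations it is negative.

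Let $(\cG\to M,\omega)$ be a smooth Cartan geometry of type $(G,P)$, where $G$ is any Lie group and $P$ is a closed subgroup. Let $\cS$ be a family of $a$ infinitesimal automorphisms and $b$ automorphisms, and let $\cZ(\cS)\subseteq M$ be the set of their common zeros and fixed points. Take $u\in\cG$ over a point of $\cZ(\cS)$. An infinitesimal automorphism $\xi$ in the family, with lift $\tilde\xi$ to $\cG$, has the \emph{isotropy} $\omega(\tilde\xi(u))\in\fp$. An automorphism $\phi$ in the family has the isotropy $p\in P$ defined by $\tilde\phi(u)=up$. Write $s(u)\in\fp^a\times P^b$ for the list of these. The entries of any $s_0\in \fp^a\times P^b$ act as symmetries of $G/P$, and we call their common zero and fixed point set $\cZ_0$ the \emph{model locus} of $s_0$. It is real analytic, and it is real algebraic when $G$ and $P$ are. We let $G$ act on $\fg^a\times G^b$ by conjugation.

\begin{theorem}\label{one}
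Let $x\in\cZ(\cS)$ and $u\in\cG_x$. Let $\cZ_0$ be the model locus of $s_0=s(u)$, and let $H\subseteq G$ be the stabilizer of $s_0$. Then the following hold.

\noindent (i) There is a diffeomorphism $\psi$, from a neighborhood $U$ of $x$ onto a neighborhood $U_0$ of $eP$ in $G/P$, with $\psi(x)=eP$ and
\[
\psi(\cZ(\cS)\cap U)=\cZ_0\cap U_0 .
\]

\noindent (ii) The map $\psi$ is covered by an isomorphism of principal bundles that preserves the isotropies over all points of $\cZ(\cS)\cap U$. In particular, the $G$-orbit of $s$ is constant over each connected component of $\cZ(\cS)$.

\noindent (iii) The $P$-orbit of $s$ partitions $\cZ(\cS)$ into initial submanifolds, and $\psi$ takes this partition to the partition of $\cZ_0$ into $H$-orbits. The stratum through $x$ carries a canonical Cartan geometry of type $(H,H\cap P)$.

\noindent (iv) If $\cS$ consists of one vector field $\xi$, and $\xi_0$ is the field on $G/P$ generated by $s_0$, then $|\psi_*\xi-\xi_0|=o(|\xi_0|)$ at $eP$.
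\end{theorem}

\noindent Theorem \ref{one} collects Theorem \ref{comparison}, Proposition \ref{strata} and their application in Section \ref{symsec}. It turns the local study of zeros into algebra. In a parabolic geometry the local models for the zeros of a vector field are the real Springer fibres $\{\gamma P:\Ad(\gamma^{-1})s_0\in\fp\}$. Here are two instances.

\begin{corollary}\label{cor}
Let $M$ be a conformal manifold of signature $(p,q)$ and dimension at least $3$, or a CR manifold of hypersurface type with nondegenerate Levi form of signature $(p,q)$. Put $\mathbb K=\R$ or $\mathbb C$, respectively. Near each of its points, the zero locus of an infinitesimal automorphism is either a submanifold or is taken by a diffeomorphism of the ambient space to a cone
\[
\mathbb K^c\times\{(z,z')\in\mathbb K^{p'}\times\mathbb K^{q'}:|z|^2=|z'|^2\}\times\{0\},
\qquad 1\le p'\le p,\quad 1\le q'\le q .
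\]
\end{corollary}

\noindent The conformal case is due to Derdzinski \cite{D1}. The CR case appears to be new.

Next consider an arbitrary first BGG equation on a regular normal parabolic geometry. Suppose that $\fg$ is $|k|$-graded and that the curvature has homogeneity at least $\ell$. The equation is determined by an irreducible representation $\bV$ with filtration $\bV=\bV^0\supset\dots\supset\bV^N\neq0$, $\bV^{N+1}=0$. A solution $\sigma$ has a prolongation $L(\sigma):\cG\to\bV$. Let $\cZ_j(\sigma)$ be the set over which $L(\sigma)$ lies in $\bV^j$. Thus $\cZ_1(\sigma)$ is the zero locus of $\sigma$, and for $k=1$ the set $\cZ_j(\sigma)$ is where $\sigma$ vanishes to order at least $j$.

\begin{theorem}\label{two}
Let $\sigma$ be any solution, normal or not.

\noindent (i) If $j>N+k-\ell$, then statements (i)--(iii) of Theorem \ref{one} hold for $\cZ_j(\sigma)$, with $s=L(\sigma)$ and $\cZ_0=\{\gamma P:\gamma^{-1}s_0\in\bV^j\}$.

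\noindent (ii) Suppose that $k=1$, $M$ is connected and $\sigma\not\equiv0$. Let $d$ be the largest dimension of the zero locus of a nonzero solution on $G/P$. Then compact subsets of $\cZ_1(\sigma)$ have upper box dimension at most $d$.
\end{theorem}

\noindent In projective and conformal geometry $k=1$ and we may take $\ell=2$. So for every first BGG equation in these geometries, the locus of the highest possible vanishing order is described by the model. The next result marks the limits of both theorems.

\begin{theorem}\label{three}
(i) For each closed set $\Lambda\subseteq[0,1]$ there is a Ricci-flat Lorentzian metric on $(-1,2)\times\R^3$ that has, for every $r\geq2$, a Killing tensor of rank $r$ with zero locus $\Lambda\times\R\times\{0\}$.

\noindent (ii) The same metric has three Killing fields that are linearly dependent exactly on $\Lambda\times\R^3$.

\noindent (iii) There is a real analytic Cartan geometry with an infinitesimal automorphism $\xi$ which, at one of its zeros, is not even formally conjugate to the model field $\xi_0$.
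\end{theorem}

\noindent Take $\Lambda$ to be a Cantor set. The locus in (i) is then not locally connected, so it is not locally homeomorphic to an algebraic set. Killing tensors of rank $2$ solve a projective first BGG equation with $N=2$. Hence the question of \cite{FG} has a negative answer for unrestricted solutions, and the inequality in Theorem \ref{two}(i) cannot be weakened in general. By (ii), Theorem \ref{one} does not extend from zero loci to degeneracy loci. By (iii), its last statement cannot be improved to a conjugacy.

The comparison map of \cite{CGH2} is built from normal coordinates, in which a parallel tractor is the same as in the model. This breaks down for a solution that is not normal, whose prolongation need not remain in one $G$-orbit. We instead project the prolongation onto the orbit of its value at $x$, and use that projection to define the chart. The error of the projection satisfies a differential inequality whose source term is a real analytic function in the new chart. The gradient inequality of \L ojasiewicz then shows that the error is too small to create or destroy a zero.

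Two questions are not resolved here. We do not classify the first BGG equations whose zero loci always agree with the model; Proposition \ref{wild} shows that a large family of them fail. We also do not decide the conjugacy problem for conformal fields studied by Frances and Melnick \cite{FM}, since the example in Theorem \ref{three}(iii) is not conformal.

The article is organized as follows. Section \ref{background} fixes notation and proves the inequality that we need. In Section \ref{BGGsec} we put the prolonged systems into a common form. The main results, and the examples, are in Section \ref{results}.

\section{Cartan Geometries and Analytic Sets}\label{background}

\subsection{Cartan connections and normality modulo a submanifold}

Our conventions follow \cite{CS}. A Cartan geometry of type $(G,P)$ is a principal $P$-bundle $\pi:\cG\to M$ with a $P$-equivariant form $\omega\in\Omega^1(\cG,\fg)$ that reproduces the generators of the action and is an isomorphism on each tangent space. The curvature
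\[
K(\eta,\eta')=d\omega(\eta,\eta')+[\omega(\eta),\omega(\eta')]
\]
vanishes if either argument is vertical. An automorphism is a principal bundle automorphism preserving $\omega$, and an infinitesimal automorphism is a $P$-invariant vector field preserving $\omega$. It is enough for these to be defined locally. A local section $\varsigma:U\to\cG$ gives a \emph{gauge} $\theta=\varsigma^*\omega$, and $\theta$ induces isomorphisms $T_yM\to\fg/\fp$.

Let $\bV$ be a real analytic manifold on which $G$ acts analytically. For $A\in\fg$ and $w\in\bV$ write $A\cdot w=\frac{d}{dt}\big|_{0}\exp(tA)w$. For a smooth map $s:U\to\bV$ put
\[
\nabla s=ds+\theta\cdot s .
\]
When $\bV$ is a representation this is the tractor connection, written in the gauge. On the model, a local section is a map $\gamma$ into $G$, we have $\theta=\gamma^{-1}d\gamma$, and the solutions of $\nabla s=0$ are the maps $\gamma^{-1}s_0$.

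Now let $\bW\subseteq\bV$ be a closed, $P$-invariant, analytic submanifold. We say that $s$ is \emph{normal modulo $\bW$ at $x$} if $s(x)\in\bW$ and
\begin{equation}\label{nm}
|\nabla s|\le C\dist(s,\bW)\qquad\text{near }x .
\end{equation}
Norms and distances refer to any auxiliary Riemannian metrics. The letter $C$ denotes a constant that may change from line to line, and $f\asymp f'$ means $C^{-1}f\le f'\le Cf$.

\subsection{A differential inequality}

We use two theorems of \L ojasiewicz; see \cite[\S6]{BM}.
\begin{itemize}
\item If $E\ge0$ is real analytic near $0\in\R^n$ and $E(0)=0$, then there are $c>0$ and $\vartheta\in(0,1)$ such that $|\operatorname{grad}E|\ge cE^{1-\vartheta}$ near $0$.
\item A compact semianalytic set has finitely many connected components. Any two points of one component are joined within it by a piecewise analytic path of finite length.
\end{itemize}
The estimate for gradient trajectories in the following proof is also his \cite{Lo}. Note that the map $\beta$ is not assumed analytic.

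\begin{lemma}\label{loj}
Let $F$ and $\beta$ be vector valued maps near $0\in\R^n$, with $F$ real analytic, $\beta$ of class $C^1$, $F(0)=0$ and $\beta(0)=0$. Suppose that
\[
|d\beta|\le C(|\beta|+|F|).
\]
Then there is $\epsilon>0$ such that $|\beta|\le C|F|^{1+\epsilon}$ near $0$.
\end{lemma}

\begin{proof}
Put $E=|F|^2$. Fix a closed ball $B$ about $0$ on which both the hypothesis and the gradient inequality for $E$ hold. Along a path in $B$ of length $\lambda$, from $y_0$ to $y$, Gronwall's inequality gives
\begin{equation}\label{gron}
|\beta(y)|\le e^{C\lambda}\big(|\beta(y_0)|+C\lambda\max|F|\big),
\end{equation}
with the maximum taken over the path. Every zero of $F$ close enough to $0$ is joined to $0$ by a path of finite length in $B\cap F^{-1}(0)$. So $\beta$ vanishes at all such zeros.

Now let $y$ be close to $0$ with $F(y)\ne0$, and follow the trajectory $y(t)$ of $-\operatorname{grad}E$ from $y$. While it remains in $B$,
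\[
-\frac{d}{dt}E^{\vartheta}=\vartheta E^{\vartheta-1}|\operatorname{grad}E|^2\ge c\vartheta\,|\dot y| .
\]
Its length is therefore at most $(c\vartheta)^{-1}|F(y)|^{2\vartheta}$. Hence it stays in $B$ for all $t\geq 0$ and converges to a point $y_0$, which tends to $0$ with $y$. The limit is a critical point of $E$, so $F(y_0)=0$ by the gradient inequality. Thus $\beta(y_0)=0$. Since $|F|\le|F(y)|$ along the trajectory, \eqref{gron} gives the claim with $\epsilon=2\vartheta$.
\end{proof}

\section{BGG Equations and the Symmetry Equations}\label{BGGsec}

We now verify \eqref{nm} for each of the objects in the introduction. Throughout, $\varsigma$ is a local section near $x$ and $\theta$ is its gauge. The formula in the first proposition is standard; see for example \cite{Ca}.

\begin{proposition}\label{inf}
Let $\xi$ be an infinitesimal automorphism vanishing at $x$. Then $s=\omega(\tilde\xi)\circ\varsigma:U\to\fg$ is normal modulo $\fp$ at $x$, and $s(y)\in\fp$ if and only if $\xi(y)=0$.
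\end{proposition}

\begin{proof}
We have $s\equiv\theta(\xi)$ modulo $\fp$, so $\dist(s,\fp)\asymp|\xi|$. Cartan's formula turns $\mathcal L_{\tilde\xi}\,\omega=0$ into
\[
d\big(\omega(\tilde\xi)\big)+[\omega,\omega(\tilde\xi)]=-K(\tilde\xi,\cdot).
\]
Since $K$ is horizontal, it follows that $|\nabla s|\le C|\xi|$.
\end{proof}

An automorphism has no canonical prolongation away from its fixed points, but an approximate one will do.

\begin{proposition}\label{fin}
Let $\phi$ be an automorphism fixing $x$. Near $x$ there is a smooth map $s$ into $G$ that is normal modulo $P$ at $x$, for the conjugation action. It satisfies $s(y)\in P$ if and only if $\phi(y)=y$, and in that case $s(y)$ is the isotropy at $\varsigma(y)$.
\end{proposition}

\begin{proof}
Define a $P$-valued map $p$ near $x$ by $\tilde\phi(\varsigma(y))=\varsigma(\phi(y))p(y)$. Since $\tilde\phi$ preserves $\omega$,
\begin{equation}\label{gauge}
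\theta=\Ad(p^{-1})\phi^*\theta+p^{-1}dp .
\end{equation}
In local coordinates put
\[
e(y)=|\phi(y)-y|,\qquad T(y)=\exp\theta_y\big(\phi(y)-y\big),\qquad s=Tp .
\]
As $\theta_y$ is an isomorphism modulo $\fp$, we have $\dist(s,P)\asymp e$ near $x$. At a fixed point $s=p$ is the isotropy.

Differentiation gives $T^{-1}dT=\phi^*\theta-\theta+O(e)$. Using \eqref{gauge}, and then $\Ad(p^{-1})=\Ad(s^{-1})+O(e)$, we find
\[
s^{-1}ds=\Ad(p^{-1})(\phi^*\theta-\theta)+p^{-1}dp+O(e)=\theta-\Ad(s^{-1})\theta+O(e).
\]
For the conjugation action $s^{-1}\nabla s=s^{-1}ds+\Ad(s^{-1})\theta-\theta$. Hence $\nabla s=O(e)$.
\end{proof}

Now let the geometry be parabolic, regular and normal, with $\fg=\fg_{-k}\oplus\dots\oplus\fg_k$. Let $\bV=\bV_0\oplus\dots\oplus\bV_N$ be an irreducible representation with its grading, and put $\bV^j=\bigoplus_{i\ge j}\bV_i$. Write $\cV^j\subseteq\cV$ for the associated bundles, and $T^{-1}M\subseteq\dots\subseteq T^{-k}M=TM$ for the filtration of the tangent bundle. An $\operatorname{End}(\cV)$-valued form has \emph{homogeneity at least $m$} if, on arguments from $T^{i_1}M,T^{i_2}M,\dots$, it maps each $\cV^j$ into $\cV^{j+m+i_1+i_2+\cdots}$.

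The BGG machinery \cite{CSS} provides the first BGG operator on sections $\sigma$ of $\cV/\cV^1$, and the splitting operator $L$, for which $L(\sigma)\in\Gamma(\cV)$ projects to $\sigma$. Let $\partial^*$ be the Kostant codifferential. We use the following theorem of Hammerl, Somberg, Sou\v cek and \v Silhan \cite{HSSS}. There is a form $\Phi\in\Omega^1(M,\operatorname{End}\cV)$ of homogeneity at least $1$ such that:
\begin{itemize}
\item for every $t\in\cV$ we have $\Phi t\in\im\partial^*$ and $\partial^*(\tilde Rt)=0$, where $\tilde R$ is the curvature of $\nabla+\Phi$;
\item the parallel sections of $\nabla+\Phi$ are exactly the sections $L(\sigma)$ with $\sigma$ a solution of the first BGG equation.
\end{itemize}

\begin{proposition}\label{bgg}
Suppose that the Cartan curvature has homogeneity at least $\ell$, and that $j>N+k-\ell$. Then for every solution $\sigma$, the map $L(\sigma)\circ\varsigma$ is normal modulo $\bV^j$ at each point of $\cZ_j(\sigma)$.
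\end{proposition}

\begin{proof}
We first show that $\Phi$ has homogeneity at least $\ell$. Suppose it has homogeneity at least $m$, where $1\le m<\ell$, and let $\Phi_m$ be the induced map of degree $m$ on the associated graded bundles. We have $\tilde R=R+d^\nabla\Phi+\Phi\wedge\Phi$, where $R$ is the tractor curvature. Only the middle term contributes in degree $m$. By regularity, its contribution sends an element $t$ of degree $i$ to
\[
\partial(\Phi_mt)+\Phi_m\wedge\partial t ,
\]
where $\partial$ is the Lie algebra cohomology differential of $\fg_-$. The second summand involves $\Phi_m$ only on elements of degree less than $i$. By induction on $i$ we may assume that it vanishes. Then $\partial^*\partial(\Phi_mt)=0$ with $\Phi_mt\in\im\partial^*$, and Kostant's Hodge decomposition gives $\Phi_mt=0$. So $\Phi$ has homogeneity at least $m+1$, and the claim follows.

Consequently $\Phi(\eta)\cV^j\subseteq\cV^{j+\ell-k}=0$ for every tangent vector $\eta$. Since $\nabla L(\sigma)=-\Phi L(\sigma)$, this gives \eqref{nm}.
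\end{proof}

\section{Zero Loci and Stratifications}\label{results}

\subsection{Solutions that are normal modulo a submanifold: comparison with the model}

The following theorem is the source of the positive results.

\begin{theorem}\label{comparison}
Let $s:U\to\bV$ be normal modulo $\bW$ at $x$, and put $s_0=s(x)$. After shrinking $U$, there are $\epsilon>0$ and a smooth map $\gamma:U\to G$ with $\gamma(x)=e$ and $d\gamma_x=\theta_x$, such that the following hold.

\noindent (i) The map $\psi(y)=\gamma(y)P$ is a diffeomorphism onto an open subset of $G/P$.

\noindent (ii) The map $\tilde s=\gamma^{-1}s_0$ satisfies $\dist(s,\tilde s)\le C\dist(\tilde s,\bW)^{1+\epsilon}$.

\noindent (iii) We have $s(y)\in\bW$ if and only if $\tilde s(y)\in\bW$, and at such points $s(y)=\tilde s(y)$.
\end{theorem}

\begin{proof}
Let $H$ be the stabilizer of $s_0$, and choose a complement $\fm$ to its Lie algebra $\fh$ in $\fg$. The map $A\mapsto\exp(-A)s_0$ embeds a neighborhood of $0\in\fm$ as a submanifold $O\subseteq\bV$. Choose coordinates $(A,\beta)$ on $\bV$ near $s_0$ in which $O=\{\beta=0\}$ and $\exp(-A)s_0$ is the point $(A,0)$.

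Each element of $G$ near $e$ has the form $\exp(-A)h$ with $A\in\fm$ small and $h\in H$. So near $s_0$ the fields $w\mapsto B\cdot w$, for $B\in\fg$, are tangent to $O$. Therefore
\begin{equation}\label{tangent}
|d\beta(B\cdot w)|\le C|B|\,|\beta(w)| .
\end{equation}

Write $s(y)=(A(y),\beta(y))$. By \eqref{nm} we have $ds_x=-\theta_x\cdot s_0$, so $dA_x$ is the $\fm$-component of $\theta_x$. Choose a smooth map $A':U\to\fh$ with $A'(x)=0$ whose derivative at $x$ is the $\fh$-component of $\theta_x$. Set
\[
\gamma=\exp(A')\exp(A).
\]
Then $\gamma(x)=e$ and $d\gamma_x=\theta_x$. As $\theta_x$ is an isomorphism modulo $\fp$, statement (i) follows. Moreover $\tilde s=\exp(-A)s_0$ is the point $(A,0)$, so
\begin{equation}\label{beta}
\dist(s,\tilde s)\asymp|\beta| .
\end{equation}

Next let $\tau$ be an analytic local section of $G\to G/P$ with $\tau(eP)=e$. Let $f$ be an analytic submersion near $s_0$ whose zero set is $\bW$. The map
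\[
F(z)=f\big(\tau(z)^{-1}s_0\big)
\]
is real analytic near $eP\in G/P$ and vanishes there. We can write $\gamma=(\tau\circ\psi)\,p$, with $p:U\to P$ smooth and $p(x)=e$. Since $P$ preserves $\bW$, it follows that
\begin{equation}\label{F}
\dist(\tilde s,\bW)\asymp|F\circ\psi| .
\end{equation}

Take the $\beta$-component of the identity $ds=-\theta\cdot s+\nabla s$. By \eqref{tangent} and \eqref{nm}, and then \eqref{beta} and \eqref{F}, the function $\beta$ on $U$ satisfies
\[
|d\beta|\le C\big(|\beta|+\dist(s,\bW)\big)\le C\big(|\beta|+|F\circ\psi|\big).
\]
So Lemma \ref{loj} applies to $\beta\circ\psi^{-1}$ and $F$, in an analytic chart of $G/P$. It gives $|\beta|\le C|F\circ\psi|^{1+\epsilon}$, which is (ii).

Finally, shrink $U$ so that (ii) implies $\dist(s,\tilde s)\le\frac12\dist(\tilde s,\bW)$. If $\tilde s(y)\in\bW$ this forces $s(y)=\tilde s(y)$. If $\tilde s(y)\notin\bW$ it forces $s(y)\notin\bW$. This proves (iii).
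\end{proof}

The map $\gamma$ was constructed from $s$ by coordinate projections and exponentials. It can therefore be taken real analytic, or holomorphic, when the data are.

We turn to the geometry of the strata. Let $\cZ\subseteq M$, and let $s:\pi^{-1}(\cZ)\to\bW$ satisfy $s(up)=p^{-1}s(u)$. We make the following assumption, which holds in all the cases of Section \ref{BGGsec}.
\begin{itemize}
\item[$(\ast)$] For each $x\in\cZ$ and each local section $\varsigma$ near $x$, the map $s\circ\varsigma$ extends to a map on a neighborhood of $x$ that is normal modulo $\bW$ at $x$ and takes values in $\bW$ exactly on $\cZ$.
\end{itemize}
For $w\in\bW$ put $\cG_w=s^{-1}(w)$ and $M_w=\pi(\cG_w)$. The sets $M_w$ depend only on the $P$-orbit of $w$, and they partition $\cZ$. With Theorem \ref{comparison} available, the next argument parallels the one for parallel tractors in \cite{CGH2}.

\begin{proposition}\label{strata}
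Assume $(\ast)$. Let $u\in\pi^{-1}(\cZ)$ and $s_0=s(u)$, and let $H$ be the stabilizer of $s_0$. Put $\cZ_0=\{\gamma P:\gamma^{-1}s_0\in\bW\}$.

\noindent (i) Near $\pi(u)$ there is an isomorphism $\Psi$ of $P$-bundles from $\cG$ to $G$, with $\Psi(u)=e$. It covers a diffeomorphism $\psi$ that takes $\cZ$ to $\cZ_0$, and $s(u')=\Psi(u')^{-1}s_0$ for all $u'$ over $\cZ$ in its domain.

\noindent (ii) The map $\psi$ takes the partition into the sets $M_w$ to the partition of $\cZ_0$ into $H$-orbits. Each $M_w$ is an initial submanifold.

\noindent (iii) The form $\omega$ restricts to a Cartan connection of type $(H,H\cap P)$ on $\cG_{s_0}\to M_{s_0}$.
\end{proposition}

\begin{proof}
Choose $\varsigma$ through $u$, apply Theorem \ref{comparison}, and set $\Psi(\varsigma(y)p)=\gamma(y)p$. Then (i) follows from Theorem \ref{comparison}(iii) and equivariance.

For $\gamma_1,\gamma_2\in G$, the points $\gamma_1^{-1}s_0$ and $\gamma_2^{-1}s_0$ lie in the same $P$-orbit exactly when $\gamma_2\in H\gamma_1P$. This gives the first part of (ii). The second part follows because orbits of a Lie group are initial submanifolds, and this property is local.

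By (i), $\Psi$ takes $\cG_{s_0}$ to the part of $H$ that lies in its image. So $\cG_{s_0}$ is a submanifold, and a principal $(H\cap P)$-bundle over $M_{s_0}$. Since $d\gamma_x=\theta_x$, we have $d\Psi_u=\omega_u$. Hence $\omega$ maps $T_u\cG_{s_0}$ isomorphically onto $\fh$. Any point of $\cG_{s_0}$ can serve as $u$, so $\omega$ restricts to an $\fh$-valued parallelism. The other two axioms of a Cartan connection are inherited from $\cG$.
\end{proof}

\subsection{Zero loci of symmetries: the general case and the quadric cases}\label{symsec}

\begin{proof}[Proof of Theorem \ref{one}]
Take $\bV=\fg^a\times G^b$ and $\bW=\fp^a\times P^b$. Propositions \ref{inf} and \ref{fin}, applied to each member of $\cS$, show that the isotropy map satisfies $(\ast)$. The condition $\gamma^{-1}s_0\in\bW$ says that each entry of $s_0$ vanishes at, or fixes, the point $\gamma P$. So the set $\cZ_0$ of Proposition \ref{strata} is the model locus, and that proposition gives (i)--(iii).

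For (iv), put $\theta'=\gamma^{-1}d\gamma$. The fields $\xi$ and $\psi^*\xi_0$ are determined by
\[
\theta(\xi)\equiv s,\qquad \theta'(\psi^*\xi_0)\equiv\tilde s\pmod{\fp}.
\]
Now $\theta'_x=\theta_x$, and $|s-\tilde s|=o(\dist(\tilde s,\fp))$ by Theorem \ref{comparison}(ii). Hence $|\xi-\psi^*\xi_0|=o(|\psi^*\xi_0|)$ at $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Both structures have canonical Cartan connections, to which their symmetries lift \cite{CS}. In each case $G/P$ is the space of null $\mathbb K$-lines for a form $h$ of signature $(p+1,q+1)$. The model locus of $s_0$ consists of its null eigenlines. Let $w_0$ span the base point, and let $E$ be the eigenspace containing $w_0$. Eigenvalues are isolated, so near the base point the model locus is
\[
\{[w]\in\mathbb P(E):h(w,w)=0\}.
\]
If $w_0$ is not in the radical of $h|_E$, this is smooth at $[w_0]$. Otherwise $E\subseteq w_0^\perp$, and in an affine chart the set is the null cone of the form induced on $E/\mathbb Kw_0$. This is a subspace of $w_0^\perp/\mathbb Kw_0$, which has signature $(p,q)$. The null cone is a linear space if the induced form is semidefinite, and it has the stated shape if not. Now apply Theorem \ref{one}(i).
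\end{proof}

\begin{remark}
Theorem \ref{one} has several further immediate consequences. On a closed manifold, $\cZ(\cS)$ has finitely many components. A zero of $\xi$ is isolated if and only if the corresponding zero of $\xi_0$ is, and then by (iv) the two have the same Poincar\'e--Hopf index. By (ii), any subset of the zero locus defined by a $P$-invariant condition on the isotropy is also matched with the model. The set of higher order zeros considered in \cite{CM} is an example.
\end{remark}

\subsection{Zero loci of first BGG solutions: high vanishing order and dimension}

The second part of the next proof is a blow-up argument, in the style of dimension reduction in geometric measure theory.

\begin{proof}[Proof of Theorem \ref{two}]
Part (i) follows from Propositions \ref{bgg} and \ref{strata}, with $\bW=\bV^j$.

For (ii), work in a chart and a gauge, and write $s=L(\sigma)\circ\varsigma$. It satisfies $ds=-(\theta+\Phi)s$, and it is nowhere zero because $M$ is connected. As $k=1$, the only term of $\theta+\Phi$ that lowers the degree in $\bV$ is the $\fg_{-1}$-component $\theta_{-1}$. Let $\delta_\rho$ act on $\bV_i$ by $\rho^i$. For $y$ in a compact part of the chart, $\rho$ small, and $z$ in the closed unit ball $B\subset\fg_{-1}$, put
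\[
S(z)=c\,\delta_\rho\, s\big(y+\rho\,\theta_{-1}(y)^{-1}z\big),
\]
with $c>0$ chosen so that $|S(0)|=1$. Then $dS=-dz\cdot S+O(\rho)S$, uniformly in $y$. Since $\fg_{-1}$ is abelian, it follows that $S(z)=\exp(-z)S(0)+O(\rho)$ on $B$.

For $w\in\bV$ let $\sigma_w(z)$ be the $\bV_0$-component of $\exp(-z)w$. These polynomials, of degree at most $N$, are the solutions on the model in its standard chart. We have shown that the rescaled $\sigma$ is within $O(\rho)$ of $\sigma_w$ for some unit vector $w$.

Fix $\delta\in(0,1)$. We claim that for all small $\rho$ the zeros in $B$ of the rescaled $\sigma$ lie within $\delta$ of $B\cap\sigma_{w'}^{-1}(0)$, for some unit vector $w'$. If not, take a sequence of counterexamples with $\rho\to0$. Pass to a subsequence along which $w\to w'$, choose zeros at distance at least $\delta$ from $B\cap\sigma_{w'}^{-1}(0)$, and pass to a convergent subsequence of these. Their limit is a zero of $\sigma_{w'}$ in $B$, a contradiction.

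A real algebraic set of dimension at most $d$, defined by polynomials of bounded degree, meets $B$ in a set that can be covered by $C\delta^{-d}$ balls of radius $\delta$, with $C$ independent of $\delta$ and of the set \cite{YC}. So for small $\rho$, the zeros of $\sigma$ in any ball of radius $\rho$ are covered by $C\delta^{-d}$ balls of radius $\delta\rho$. Iterating, we bound the upper box dimension by $d+\log C/\log(1/\delta)$. Let $\delta\to0$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{two}(i) uses only that $\Phi$ annihilates $\cV^j$, and this can hold below the threshold. For the metrizability equation it holds with $j=1$, by the explicit prolongation in \cite{EM}. The conclusion then concerns the zero locus, and not the larger degeneracy locus studied in \cite{FG}.
\end{remark}

\subsection{Limits of the comparison: Killing tensors, degeneracy loci and conjugacy}

Let $\Lambda\subseteq[0,1]$ be closed. Choose a smooth function $f$ on $\R$ with zero set $\Lambda$, scaled to be small in $C^3([-1,2])$. On $[-1,2]$ put
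\[
\chi(u)=u+f(u),\qquad h=(\chi')^{-1/2}.
\]
Thus $\chi(u)=u$ exactly for $u\in\Lambda$.

\begin{proof}[Proof of Theorem \ref{three}(i) and (ii)]
Let $w$ solve $2w''=(h''/h)\,w$ with $w(0)=1$ and $w'(0)=0$. As $f$ is small, $w>0$ on $[-1,2]$. In coordinates $(u,t,x,y)$ on $(-1,2)\times\R^3$ consider the plane wave
\[
g=w^{-2}\big(-2\,du\,dt+dx^2+h^2dy^2\big).
\]
With $dv=w^{-2}du$, $a_1=1/w$ and $a_2=h/w$, it takes the Rosen form $-2\,dv\,dt+a_1^2dx^2+a_2^2dy^2$. Its Ricci tensor is
\[
-\Big(\frac{\partial_v^2a_1}{a_1}+\frac{\partial_v^2a_2}{a_2}\Big)dv^2
=-w^4\Big(\frac{h''}{h}-\frac{2w''}{w}\Big)dv^2=0 .
\]
The coordinate fields $\partial_t,\partial_x,\partial_y$ are Killing. Since $h^2\chi'=1$, so are
\[
X=u\,\partial_x+x\,\partial_t,\qquad Y=\chi\,\partial_y+y\,\partial_t .
\]
Sums of symmetric products of Killing fields are Killing tensors. The Killing tensor
\[
X\odot\partial_y-\partial_x\odot Y=(u-\chi)\,\partial_x\odot\partial_y+x\,\partial_t\odot\partial_y-y\,\partial_t\odot\partial_x
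\]
vanishes exactly where $u\in\Lambda$ and $x=y=0$. Its product with $r-2$ factors $\partial_t$ has the same zeros. This proves (i). The fields $X+Y$, $\partial_x+\partial_y$ and $\partial_t$ are linearly dependent exactly where $\chi(u)=u$, which proves (ii).
\end{proof}

This behavior is not special to Killing tensors. On a projective $n$-manifold, the first BGG equations of order one are indexed by lists of integers $1\le r_1\le\dots\le r_m\le n-1$. The unknown $\sigma$ is a suitably weighted section of the Cartan product $\Lambda^{r_1}T^*M\circledcirc\dots\circledcirc\Lambda^{r_m}T^*M$. The equation says that the Cartan component of $\nabla\sigma$ vanishes, for a volume preserving connection $\nabla$ in the projective class; see \cite{BCEG}. Here $N=m$. The solutions for $m=1$ are the Killing--Yano forms, and Theorem \ref{two}(i) covers their zero loci.

\begin{proposition}\label{wild}
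Suppose that $m\ge2$ and $n'=n-1-r_1-r_2\ge0$. Then for each closed $\Lambda\subseteq[0,1]$ there is a projective structure on $(-1,2)\times\R^{n-1}$ with a solution whose zero locus is $\Lambda\times\{0\}\times\R^{n'}$.
\end{proposition}

\begin{proof}
Use coordinates $(u,x,y,z)$ with $x\in\R^{r_1}$, $y\in\R^{r_2}$ and $z\in\R^{n'}$, and put $c=h''/h$. Let $\nabla$ be the volume preserving connection whose only nonzero Christoffel symbols are $\Gamma^{y^i}_{uu}=-c(u)y^i$. Geodesics parametrized by $u$ satisfy $x''=0$, $y''=cy$ and $z''=0$. The coordinate fields other than $\partial_u$ are parallel.

Let $\eta_x$ and $\eta_y$ be the volume forms in the variables $x$ and $y$. Put
\[
\alpha_x=du\wedge\iota_{x\cdot\partial_x}\eta_x,\qquad \alpha_y=du\wedge\iota_{y\cdot\partial_y}\eta_y .
\]
If $\varphi''=c\varphi$, then $B_\varphi=\varphi\,\eta_y-\varphi'\alpha_y$ is a Killing--Yano form. Indeed, its contraction with the velocity of such a geodesic annihilates the velocity. On the parallel coordinate fields it equals the contraction of $\eta_y$ with the constant vector $\varphi y'-\varphi'y$. So the contraction is parallel along a dense set of geodesics, which is equivalent to the Killing--Yano equation. In the same way $\eta_x$ and $u\,\eta_x-\alpha_x$ are Killing--Yano forms.

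Both $h$ and $\chi h$ solve $\varphi''=c\varphi$. By the Leibniz rule, Cartan products of solutions are solutions. So we obtain the solution
\begin{align*}
\sigma&=(u\,\eta_x-\alpha_x)\circledcirc B_h-\eta_x\circledcirc B_{\chi h}\\
&=(u-\chi)h\;\eta_x\circledcirc\eta_y-h\;\alpha_x\circledcirc\eta_y
+\big(h^{-1}-(u-\chi)h'\big)\,\eta_x\circledcirc\alpha_y+h'\,\alpha_x\circledcirc\alpha_y .
\end{align*}
The four terms contain different numbers of factors $dx^i$ and $dy^i$, so $\sigma$ vanishes only where each of them does. A Cartan product of nonzero vectors is nonzero. The first three terms therefore vanish exactly when $u\in\Lambda$, $x=0$ and $y=0$, and then so does the fourth. This settles $m=2$.

The wedge product of $du$ with a form that has constant coefficients is parallel. For $m>2$, take the Cartan product of $\sigma$ with nonzero forms of this kind, of degrees $r_3,\dots,r_m$.
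\end{proof}

The last example is a mutation of a homogeneous space, in the sense of \cite{Sh}. It rests on the fact that a function need not lie in its own Jacobian ideal \cite{Sa}.

\begin{proof}[Proof of Theorem \ref{three}(iii)]
Let $Q$ be the space of polynomials on $\R^2$ of degree at most $6$. Let $P\subset Q$ be the additive group of those that vanish at $0$ together with their gradient. Write points of $\R^5$ as $(x,y,z)\in\R^2\times\R^2\times\R$. The groups
\[
G'=\R^2\ltimes Q,\qquad G=\big(\R^2\ltimes(Q/\R)\big)\times\R
\]
act transitively on $\R^5$. In both, $\R^2$ translates $x$. In $G'$ an element $q\in Q$ adds $(\operatorname{grad}q(x),q(x))$ to $(y,z)$. In $G$ its class adds $\operatorname{grad}q(x)$ to $y$, and the last factor translates $z$. In both cases the stabilizer of the origin is $P$.

The linear isomorphism $\iota:\fg'\to\fg$, $(a,q)\mapsto(a,[q],q(0))$, is the identity on $\fp$. It is $P$-equivariant, since $p\in P$ acts on $(a,q)$ by adding $\pm\partial_ap$ to $q$, and $\partial_ap(0)=0$. So the composition of $\iota$ with the Maurer--Cartan form of $G'$ is a Cartan connection of type $(G,P)$ on $G'\to\R^5$. The group $G'$ acts on it by automorphisms.

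Take $q=x_1^5+x_2^5+x_1^3x_2^3\in\fp$. The corresponding infinitesimal automorphism, and its model at the origin, are
\[
\xi=\partial_1q\,\partial_{y_1}+\partial_2q\,\partial_{y_2}+q\,\partial_z,
\qquad
\xi_0=\partial_1q\,\partial_{y_1}+\partial_2q\,\partial_{y_2}.
\]
The Milnor algebra $\R[[x]]/(\partial_1q,\partial_2q)$ has the basis $x_1^ix_2^j$ with $0\le i,j\le3$, and its socle is spanned by $x_1^3x_2^3$. Also $x_1\partial_1q+x_2\partial_2q-5q=x_1^3x_2^3$. So the Milnor algebra has dimension $16$, and its quotient by $q$ has dimension $15$.

The quotients of $\R[[x,y,z]]$ by the components of $\xi_0$ and of $\xi$ are the power series rings in $(y,z)$ over these two algebras. They have multiplicities $16$ and $15$, so they are not isomorphic. A formal conjugacy would induce an isomorphism between them.
\end{proof}

\begin{remark}
In this example Theorem \ref{comparison}(ii) yields $|q|\le C|\operatorname{grad}q|^{1+\epsilon}$, and the construction works for any polynomial with a critical zero at the origin. So the comparison theorem contains the gradient inequality for polynomials as a special case.
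\end{remark}

\end{document}
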